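# Primitive recursion at level k+1 is not definable by general recursion at level k

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathrm{PCF}_k$ be PCF with fixed points only at types of level at most $k$. Longley proved that these languages form a strict hierarchy, and asked whether $\mathrm{PCF}_k$ can nevertheless define Gödel's recursors of level $k+1$. We show that it defines none of them, so no $\mathrm{PCF}_k$ contains System T. We also answer his question about third-order types, by giving a third-order System T functional that is not definable in $\mathrm{PCF}_1$. Finally, we prove the separation for total functionals under Kleene's rules of computation, over both the full and the continuous type structure. It follows that restricting Kleene's scheme S9 by type level gives a strict hierarchy.

## 1. Introduction

Types are built by $\to$ from the ground type $0$ of natural numbers. Their levels are $\mathrm{lev}(0)=0$ and $\mathrm{lev}(\sigma\to\tau)=\max(\mathrm{lev}(\sigma)+1,\mathrm{lev}(\tau))$. The pure type $j+1$ is $j\to0$.

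$\mathrm{PCF}_k$ is Plotkin's PCF [9] with $Y_\tau$ admitted only when $\mathrm{lev}(\tau)\le k$. The language $\mathrm{PCF}_k^\Omega$ also has a constant for every partial function on $\mathbb N$. The fragment $\mathrm T_k$ of System T admits the recursors $\mathrm{rec}_\tau$ with $\mathrm{lev}(\tau)\le k$. A special case of $\mathrm{rec}_\tau$ is the iterator
$$\mathrm{It}_\tau\,n\,g\,x=g^n(x)\qquad(g:\tau\to\tau,\ x:\tau).$$
The loop $\mathrm{while}_\tau\,C\,X\,F$ of [5] starts in state $X:\tau$ and applies $F$ for as long as $C$ returns $0$ on the state.

### Previous results

* Kleene [3] showed that $\mathrm{rec}_1$ is S1–S9 computable but not $\mu$-recursive over the full type structure $\mathsf S$. Bergstra's argument [2] gives the same over the Kleene–Kreisel continuous functionals $\mathsf{Ct}$. Longley and Normann [6, Theorem 6.3.27] gave a version that applies to many models.
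* Berger [1] showed that minimization is weaker than recursion on partial functionals. Longley [5] showed that bar recursion of lowest type, a $\mathrm{PCF}_1$ program, is not definable in $\mathrm T+\min$, even on total arguments.
* Longley [4] proved that $Y_{k+1}$ is not definable in $\mathrm{PCF}_k^\Omega$. His obstruction is a certain infinite sequence of nested calls. It does not apply to System T, whose programs have no infinite nesting of calls.
* For $m\ge4$, the language $\mathrm{PCF}_{m-2}$ defines all PCF-definable functionals of level $m$, and $\mathrm{PCF}_{m-3}$ does not [4, 6].

The concluding section of [4] leaves the following questions open. I know of no later solution.

1. Are any of the recursors or iterators of level $k+1$ definable in $\mathrm{PCF}_k$?
2. Does $\mathrm{PCF}_1$ define all PCF-definable functionals of level 3?
3. Does the strict hierarchy have an analogue for the Kleene computable total functionals?

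### New results

**Theorem A.** *Let $k\ge1$ and $\mathrm{lev}(\tau)\ge k+1$. None of $\mathrm{It}_\tau$, $\mathrm{rec}_\tau$, $\mathrm{while}_\tau$ is observationally equivalent to a term of $\mathrm{PCF}_k^\Omega$.*

Thus, for $k\ge1$, $\mathrm T_j$ is contained in $\mathrm{PCF}_k$ exactly when $j\le k$. No finite set of PCF programs $\lambda$-defines all of System T. The theorem also implies the strictness of the hierarchy $\mathrm{PCF}_k$, and that of the hierarchy $\mathrm T_k+\min$ for $k\ge1$, announced without proof in [5].

**Theorem B.** *There is a $\mathrm T_2$ term of level 3 that is not observationally equivalent to any term of $\mathrm{PCF}_1^\Omega$.*

This is optimal, since $\mathrm{PCF}_2$ suffices up to level 4.

**Theorem C.** *Let $k\ge1$, and let $A$ be $\mathsf S$ or $\mathsf{Ct}$. No term of $\mathrm{PCF}_k^\Omega$ computes $\mathrm{It}_{k+1}$ over $A$ under Kleene's rule that inputs may be applied only to total arguments.*

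Kleene's rule matters here. Without it, every computable element of $\mathsf{Ct}$ has a $\mathrm{PCF}_1$ representative, by Normann's theorem [8] (see [4]).

Let $\mathrm{Kl}_m$ be Kleene's system S1–S9 in which the scheme S9, $\{e\}(d,\vec a,\vec b)\simeq\{d\}(\vec a)$, is allowed only when all of $\vec a$ have type at most $m$.

**Corollary D.** *For every $m\ge2$, over both $\mathsf S$ and $\mathsf{Ct}$, some total System T functional is computable in $\mathrm{Kl}_{m+1}$ but not in $\mathrm{Kl}_m$.*

### Method

We follow the plan of [5]. There one first limits the nesting of a program's calls. Next one shows that finitely many observations secure the result of a well-founded computation. Finally one changes the inputs outside those observations, so that a special value travels up a chain of calls that the program cannot follow.

A $\mathrm{PCF}_k$ program can nest calls without bound, so we bound something else. We bound the number of successive calls in which a level-$k$ object, received from the previous call, is handed on without being packed into terms of lower level. We then construct inputs, called *keys*, that do not survive such packing.

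The descent through types in Lemma 4 adapts Longley's argument that a type is not a sequential retract of lower-level types [4, 6]. Perturbing a zero functional at a point that a computation misses goes back to Tait's argument for the fan functional (see [6]). Lemma 8 is in the spirit of Normann's nonobtainable functionals [7].

## 2. Terms and calls

Our constants are the numerals, $\mathrm{ifz}:0\to0\to0\to0$, and $C_\varphi:0\to0$ for partial functions $\varphi$, including successor and predecessor. We write $\mu f.N$ for $Y(\lambda f.N)$ and treat $\mu$ as a binder. The variable $f$ is a *recursion variable* and is not counted as $\lambda$-bound.

Terms may also contain *names*, which are uninterpreted typed constants. A *closed* term has no free variables, but may contain names.

Evaluation contexts are $E::=[\,]\mid C_\varphi E\mid \mathrm{ifz}\,E\,U\,V$. Closed ground terms reduce by the following rules, applied inside an evaluation context:
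$$(\lambda v.N)\,U\,\vec U\to N[U/v]\,\vec U,\qquad (\mu f.N)\,\vec U\to N[\mu f.N/f]\,\vec U,$$
$$C_\varphi\,m\to\varphi(m)\ \text{ if defined},\qquad \mathrm{ifz}\,0\,U\,V\to U,\qquad \mathrm{ifz}\,(m+1)\,U\,V\to V.$$
Reduction reaches a numeral, diverges (possibly by getting stuck at some $C_\varphi\,m$), or reaches a term $E[z\vec P]$ with $z$ a name. In the last case $z\vec P$ is a *call* of $z$. Reduction substitutes only closed terms.

A *normal* term is a long $\beta\eta$-normal form, with $Y$ regarded as a constant and not unfolded. Every term has such a form.

**Definition.** A name $y$ of level $j\ge1$ is *shielded* in $P$ if every occurrence of $y$ lies in a closed subterm of $P$ of level less than $j$.

In particular, a name that does not occur is shielded.

## 3. Two syntactic lemmas

Fix $k\ge1$ and let $\sigma$ be the pure type $k+1$. Take names $g:0\to\sigma\to\sigma$, $x:\sigma$, and $y_0,y_1,\ldots$ of type $k$.

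Let $M$ be a normal ground term of $\mathrm{PCF}_k^\Omega$, with names among $g,x,y_0$ and one free variable, of type $0$. Write $M(n)$ for the result of substituting the numeral $n$.

**Lemma 1 (bounded handover).** *There are a number $D$ and a set of closed ground terms, called admissible, with the following properties.*

1. *Every $M(n)$ is admissible. Reducts of admissible terms are admissible. No $y_i$ with $i>D$ occurs in an admissible term.*
2. *If $E[z\vec P]$ is admissible, so is $E[m]$ for every numeral $m$. So is every ground term $P_i\vec e$, where $P_i$ has level at most $k$ and $\vec e$ consists of names or numerals.*
3. *If $E[g\,I\,H\,P]$ is admissible, then for every $i$, either $y_i$ is shielded in $P$, or $H\,y_{i+1}$ reduces in one step to an admissible term.*

*The same holds for $g:\sigma\to\sigma$, with $I$ omitted.*

*Proof.* Inspect $M$ from the root down. Every variable, constant and $\mu$-term has level at most $k$. The $\lambda$-bound variables all have level less than $k$, except for the variables $v:k$ in subterms $g\,I\,(\lambda v.N)\,P$. Call these binders *special*, and let $D$ be their maximal nesting depth.

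Assign ranks to variables. If $\ell$ special binders lie above its binder, a recursion variable has rank $\ell$ and a special variable has rank $\ell+1$. All other variables have rank $0$. Call a term *$\ell$-bounded* if its free variables have rank at most $\ell$ and every $y_i$ with $i>\ell$ is shielded in it.

Let $\mathcal C_0\subseteq\dots\subseteq\mathcal C_D$ be the least sets of well-typed terms satisfying these rules.

* (a) $\mathcal C_0$ contains the numerals, $C_\varphi$, $\mathrm{ifz}$, and all names of level less than $k$. The set $\mathcal C_\ell$ contains $y_\ell$ and the variables of rank $\ell$.
* (b) $\mathcal C_\ell$ is closed under application, under $P\mapsto xP$, under $\lambda u$ for $u$ of rank $0$ and level less than $k$, and under $\mu f$ for $f$ of rank $\ell$.
* (c) Suppose $\ell<D$, $I,P\in\mathcal C_\ell$, $N\in\mathcal C_{\ell+1}$, and $v$ has rank $\ell+1$. Then $g\,I\,(\lambda v.N)\,P$ belongs to $\mathcal C_\ell$, provided it is $\ell$-bounded.
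* (d) Every closed member of $\mathcal C_D$ of level less than $k$ belongs to $\mathcal C_0$.

Then $M\in\mathcal C_0$. By induction on the rules, every member of $\mathcal C_\ell$ has level at most $k$ and is $\ell$-bounded.

Substituting a closed $V\in\mathcal C_m$ for a variable of rank $m$ preserves each $\mathcal C_\ell$. This too is an induction on the rules. Terms in (d) are closed, hence unaffected. For the proviso in (c), note that if the variable occurs free then $m\le\ell$, so $V$ is $\ell$-bounded.

Declare the closed ground members of $\mathcal C_D$ admissible. Trace the derivation of such a term through applications, inclusions and (d). This writes it as $K\vec U$, where $K$ is introduced into some $\mathcal C_\ell$ by one of the remaining rules. As $K$ has level at most $k$, the terms $\vec U$ have level less than $k$. They therefore lie in $\mathcal C_0$, by (d).

Applying this to $K=C_\varphi$ and $K=\mathrm{ifz}$ shows that, if $E[R]$ is admissible, then so is $R$, and so is $E[R']$ for any admissible $R'$. If $K$ is a $\lambda$-term or a $\mu$-term, the substitution property shows that the reduct is admissible. This gives (1). The same decomposition puts every argument of a call of level at most $k$ in $\mathcal C_D$, which gives (2).

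A call of $g$ must come from (c), for some $\ell<D$. If $i>\ell$, then $y_i$ is shielded in $P$. If $i\le\ell$, then $y_{i+1}\in\mathcal C_{\ell+1}$, so $N[y_{i+1}/v]$ is admissible. This gives (3). ∎

The next lemma passes shielding down one type level.

**Lemma 2 (descent).** *Let $j\ge2$, and let $y:j$ and $w:j-1$ be names. Let $P:j$ be closed, with $y$ shielded and $w$ absent. There is a set of closed ground terms, called separated, with the following properties.*

1. *$Pw$ is separated, and reducts of separated terms are separated.*
2. *If $E[z\vec Q]$ is separated, so is every $E[m]$. So is every ground term $Q_i\vec e$, where $\vec e$ consists of numerals or names other than $y,w$.*
3. *If $E[yQ]$ is separated, then $w$ is shielded in $Q$.*

*Proof.* Define sets $\mathcal A,\mathcal B$ by simultaneous induction. Both contain all variables, all constants, and all names other than $y,w$. Both are closed under application, $\lambda$ and $\mu$. Put $y\in\mathcal A$ and $w\in\mathcal B$. Finally, add two *import* rules:

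* a closed member of $\mathcal B$ of level at most $j-2$ belongs to $\mathcal A$;
* a closed member of $\mathcal A$ of level at most $j-1$ belongs to $\mathcal B$.

The two sets have the same closed members of level at most $j-2$. Call their closed ground members separated.

The subterms shielding $y$ in $P$ belong to $\mathcal A$ and can be imported into $\mathcal B$. Hence $Pw$ is separated. By induction, $w$ is shielded in every member of $\mathcal A$. Each set is also closed under substitution of its own closed members, because imported terms are closed.

Write a separated term as $KU_1\cdots U_m$, with $K$ not an application. We claim that one of the two sets contains all the $U_i$, and contains $K$ by a rule other than import.

Follow the derivation towards the head $K$. If no import occurs on the way, the claim is clear. Otherwise consider the import nearest the head, at $KU_1\cdots U_i$. The set from which it is imported contains $K,U_1,\ldots,U_i$ as required. The imported term has level at most $j-1$. So $U_{i+1},\ldots,U_m$ have level at most $j-2$, and belong to both sets. This proves the claim.

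Properties (1) and (2) now follow as in Lemma 1. If $K=y$, the set given by the claim is $\mathcal A$, which proves (3). ∎

## 4. Proof of Theorem A

In this section and the next, values are taken in the Scott model. By adequacy [9], a closed ground term without names has value $m$ exactly when it reduces to $m$.

Write $[U=c]\,V$ for a term that evaluates $U$, continues with $V$ if the result is $c$, and otherwise diverges. For a sequence $c=(c_0,c_1,\ldots)$ of numbers, define *keys* $\kappa^j_c$ of type $j$ by
$$\kappa_c^0=c_0,\qquad \kappa_c^j=\lambda v.\,[\,v\,\kappa_c^{j-2}=c_{j-1}\,]\,c_j\quad(j\ge1).$$
An argument $\kappa_c^{-1}$ is simply omitted. The key $\kappa_c^j$ depends only on $c_0,\ldots,c_j$. For $j\ge1$ we have
$$\kappa_c^j\,\kappa_c^{j-1}=c_j,\qquad \kappa_c^j\sqsubseteq\lambda v.c_j.$$

**Lemma 3.** *Interpret the name $y$ as $\kappa_c^j$, where $j\ge1$. Let $c_{j-1}$ vary, with the other entries of $c$ fixed. Suppose that for each other name, its interpretations have a common upper bound as $c_{j-1}$ varies. Then a closed term $yQ$ converges for at most one value of $c_{j-1}$.*

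*Proof.* Let $\widehat Q$ be the value of $Q$ with $y$ replaced by $\lambda v.c_j$ and the other names by their upper bounds. If $yQ$ converges, monotonicity gives $\widehat Q\,\kappa_c^{j-2}=c_{j-1}$. The left side does not depend on $c_{j-1}$. ∎

**Lemma 4.** *Let $j\ge1$. Let $P:j$ be closed, with no names other than $y:j$, and with $y$ shielded. Then the equation*
$$P[\kappa_c^j/y]\,\kappa_c^{j-1}=c_j$$
*fails for some $c\in\mathbb N^{j+1}$.*

*Proof.* We use induction on $j$. Suppose the equation holds for all $c$.

For $j=1$, write $P=P_0[\vec Q/\vec u]$, where $P_0$ has no names and the finitely many $Q_i$ are closed ground terms. If $Q_i$ does not reduce to a term $E[yR]$, its value is independent of $c$. If it does, then by Lemma 3 it converges, for each $c_1\in\{0,1\}$, for at most one $c_0$. Choose $c_0$ outside these finitely many exceptions. Every $Q_i$, and hence $P$, then has the same value for $c_1=0$ as for $c_1=1$. This is a contradiction.

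For $j\ge2$, interpret a new name $w$ as $\kappa_c^{j-1}$. Since $Pw$ has value $c_j$ for all $c$, its reduction reaches a call, and that call converges for all $c$. By Lemma 3 it is not a call of $w$. So it is $yQ$, and $w$ is shielded in $Q$ by Lemma 2.

Convergence of $yQ$ says that $Q\,\kappa_c^{j-2}$ has value $c_{j-1}$. Fix $c_j=0$. By monotonicity the same holds for $Q[\lambda v.0/y]$, in which $w$ is still shielded. This contradicts the induction hypothesis. ∎

We now chain keys together. Given $n$, a *password* consists of $c^0,\ldots,c^n\in\mathbb N^{k+1}$ and $d\in\mathbb N$. Put $a_i=\kappa^k_{c^i}$. Interpret $y_i$ as $a_i$, and interpret $x,g$ by the closed terms
$$x\,v=[\,v\,\kappa^{k-1}_{c^n}=c^n_k\,]\,d,$$
$$g\,i\,h\,v=[\,v\,\kappa^{k-1}_{c^i}=c^i_k\,]\,[\,h\,a_{i+1}=d\,]\,d\qquad(i<n).$$
The term for $g$ evaluates $i$ first and diverges if $i\ge n$. Both $g$ and $x$ lie below the constant function with value $d$.

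**Proposition 5.** *There is no $\mathrm{PCF}_k^\Omega$ term $M$, with names among $g,x,y_0$, such that $M(n)$ has value $d$ for every $n$ and every password.*

*Proof.* Suppose there is. Normalize $M$, apply Lemma 1, and put $n=D+1$. We consider only terms with names among $g,x,y_0,\ldots,y_n$. We first observe:

(∗) If $P\,\kappa^{k-1}_{c^i}$ has value $c^i_k$ for every password, then $y_i$ is not shielded in $P$.

To see this, fix all components of the password except $c^i$. Replace $g$, $x$ and the other $y_j$ by their constant upper bounds, which do not depend on $c^i$. Then apply Lemma 4.

Call an admissible term *live* if it converges for every password but, with its names uninterpreted, does not reduce to a numeral. Any admissible term whose value is always $d$ is live. In particular, $M(n)$ is live.

Fix one password, and choose a live term $T$ whose evaluation under that password takes the fewest steps. The uninterpreted reduction of $T$ reaches a call, which converges for every password.

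By Lemma 3, this is not a call of any $y_i$. By (∗), it is not a call $xP$, since $y_n$ does not occur in $P$. So it is a call $g\,I\,H\,P$.

The term $I$ is admissible and always converges. Its evaluation is a proper part of that of $T$, so it is not live. It therefore reduces to a fixed numeral $i<n$.

By (∗), $y_i$ is not shielded in $P$. By Lemma 1(3), $H\,y_{i+1}$ reduces to an admissible term $T'$. Since the call converges, $T'$ always has value $d$, and so is live. But its evaluation is also a proper part of that of $T$. This is a contradiction. ∎

It remains to build such an $M$ from the iterator. For $j\ge1$ define
$$\mathrm{in}_1\,i\,v=\lambda t.\,\mathrm{ifz}\;t\;i\;(v(t-1)),\qquad \mathrm{tag}_1v=v\,0,\qquad \mathrm{out}_1v=\lambda t.\,v(t+1),$$
$$\mathrm{in}_{j+1}\,i\,v=\lambda w.\,\mathrm{ifz}\,(\mathrm{tag}_jw)\;i\;(v(\mathrm{out}_jw)),$$
$$\mathrm{tag}_{j+1}v=v(\mathrm{in}_j\,0\,(\lambda u.0)),\qquad \mathrm{out}_{j+1}v=\lambda w.\,v(\mathrm{in}_j\,1\,w).$$
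Let $s_1v$ be the strict function that agrees with $v$ on numbers, and let $s_{j+1}v=v\circ s_j$. Induction on $j$ gives
$$\mathrm{tag}_j(\mathrm{in}_j\,i\,v)=i,\qquad \mathrm{out}_j(\mathrm{in}_j\,i\,v)=s_jv,\qquad s_j\kappa_c^j=\kappa_c^j.$$
Omitting the subscript $k$, put
$$X=\lambda v.\,x(\mathrm{out}\,v),\qquad G=\lambda hv.\;g\,(\mathrm{tag}\,v)\,\bigl(\lambda v'.\,h(\mathrm{in}\,(\mathrm{tag}\,v+1)\,v')\bigr)\,(\mathrm{out}\,v).$$
Downward induction on $i\le n$ gives
$$G^{\,n-i}(X)\,(\mathrm{in}\,i\,a_i)=d. \tag{1}$$
If $\mathrm{It}_\sigma$ were definable in $\mathrm{PCF}_k^\Omega$, then $M(n)=\mathrm{It}_\sigma\,n\,G\,X\,(\mathrm{in}\,0\,y_0)$ would contradict Proposition 5. This also excludes $\mathrm{rec}_\sigma$.

With $\mathrm{while}_\sigma$, use states $\mathrm{in}_{k+1}\,m\,h$, whose tag counts the iterations. The loop computes $(s_{k+1}\circ G)^n(s_{k+1}X)$. A simultaneous induction on $j$ gives
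$$s_j(\mathrm{in}_j\,i\,v)=\mathrm{in}_j\,i\,(s_jv),\qquad \mathrm{tag}_j\circ s_j=\mathrm{tag}_j,\qquad \mathrm{out}_j\circ s_j=s_j\circ\mathrm{out}_j.$$
So $s_k$ fixes $\mathrm{in}\,i\,a_i$, and (1) holds for this variant too. This excludes $\mathrm{while}_\sigma$.

Finally, the pure type $j$ is a $\lambda$-definable retract of every type of level at least $j$. For $j=0$, use constant functions. For $j+1$, apply the induction hypothesis to an argument type of level at least $j$, and make the other arguments dummies. Conjugating by such a retraction defines each of the three operators at $\sigma$ from the corresponding operator at $\tau$. This proves Theorem A. ∎

## 5. Proof of Theorem B

For $F:0\to1\to0$ and $G:2$, define
$$B_0=G,\qquad B_{m+1}=\lambda p.\,F\,m\,(\lambda t.\,B_m(\mathrm{in}_1\,t\,p)),\qquad \Theta\,n\,F\,G=B_n(\lambda i.0).$$
Then $\Theta$ has level 3 and is defined by one use of $\mathrm{rec}_2$. Unfolding gives
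$$\Theta\,n\,F\,G=F\,(n-1)\,(\lambda t_{n-1}.\cdots F\,0\,(\lambda t_0.\,G\,p)\cdots),$$
where $p\,i=t_i$ for $i<n$.

Suppose a $\mathrm{PCF}_1^\Omega$ term defines $\Theta$. Apply it to a ground variable and to names $F,G$. Let $M$ be the normal form of the result, with distinct bound variables. All $\lambda$-bound variables of $M$ are ground. List them, together with the free variable, as $u_1,\ldots,u_r$. Put $n=r+1$, and take ground names $t_0,\ldots,t_{n-1}$.

**An invariant.** An *environment* $\rho$ assigns closed ground terms to $u_1,\ldots,u_r$. Extend it to recursion variables, from the outermost inwards, by $\rho(f)=(\mu f.L)\rho$, where $\mu f.L$ is the subterm of $M$ binding $f$.

Let $\mathcal W$ be the least set of closed terms that

* contains the numerals and the $t_i$;
* is closed under application to its ground members;
* contains the *instance* $N\rho$ whenever $N$ is a subterm of $M$ and all $\rho(u_i)$ belong to $\mathcal W$.

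By induction, each member has the form $K\vec U$, where $K$ is a constant, a name, or an instance of a $\lambda$- or $\mu$-subterm. Moreover, $K$ and all $U_i$ belong to $\mathcal W$, and every non-ground $U_i$ is an instance.

Unfolding $(\mu f.L)\rho$ gives $L\rho$. Contracting $((\lambda u.L)\rho)\,U$ gives $L\rho'$, where $\rho'$ changes the value of $u$ to $U$. Here $\rho$ and $\rho'$ agree on the recursion variables free in $L$, because their binders lie outside the scope of $u$.

It follows that the ground members of $\mathcal W$ are closed under reduction. If $E[F\,I\,H]\in\mathcal W$, then $I$ and all $H\,t_i$ belong to $\mathcal W$. If $E[G\,P]\in\mathcal W$, then $P$ is an instance.

**The inputs.** A password now consists of $\xi\in\{\bot,0,1\}^n$ and $d\in\mathbb N$. Interpret $t_i$ as $\xi_i$. Let $F$ evaluate its first argument, diverge if this is at least $n$, and otherwise satisfy
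$$F\,i\,h=[\,h\,\xi_i=d\,]\,d.$$
Let $G\,p$ check that $p\,i=\xi_i$ for each $i$ with $\xi_i\ne\bot$. It returns $d$ if all checks succeed, and diverges otherwise. Then $M(n)$ always has value $d$.

Define live ground members of $\mathcal W$ as in Proposition 5, and choose one with the shortest evaluation under a fixed password. Its reduction reaches a call that always converges.

This call is not $t_i$, since $\xi_i$ may be $\bot$. Nor is it $F\,I\,H$: by minimality $I$ would reduce to a numeral $i<n$, and then $H\,t_i$ would be live with a shorter evaluation. So the call is $G\,P$, for an instance $P=N\rho$.

Fix $d=0$, and replace $F,G$ by their upper bounds, the constant zero functions. The terms $\rho(u_1),\ldots,\rho(u_r)$ now define a monotone map
$$q:\{\bot,0,1\}^n\to\mathbb N_\bot^r.$$
The value of $P$ is $\pi(q(\xi))$ for a monotone map $\pi$ that does not depend on $\xi$. Since $G\,P$ always converged, monotonicity gives
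$$\pi(q(\xi))(i)=\xi_i\quad\text{whenever }\xi_i\ne\bot.$$
Let $\xi^m$ consist of $m$ zeros followed by $\bot$'s. Suppose $q(\xi^m)=q(\xi^{m+1})$ for some $m<n$. Then $\pi(q(\xi^m))(m)=0$. Raising entry $m$ of $\xi^m$ from $\bot$ to $1$ now contradicts monotonicity.

So $q(\xi^0),\ldots,q(\xi^n)$ is a strictly increasing chain in $\mathbb N_\bot^r$. This forces $n\le r$, a contradiction. ∎

## 6. Proof of Theorem C

### 6.1 Kleene evaluation

Let $A$ be $\mathsf S$ or $\mathsf{Ct}$. A *valuation* $\nu$ interprets names in $A$. Each element of $A$ also has a canonical name, whose interpretation is fixed. For numbers we use the numerals.

The relation $T\Downarrow_\nu m$, read "$T$ has value $m$", is generated by three rules.

* $m\Downarrow_\nu m$.
* If $T\to T'$ and $T'\Downarrow_\nu m$, then $T\Downarrow_\nu m$.
* If each $P_i$ denotes an element $b_i$ of $A$, and $E[\nu(z)(\vec b)]\Downarrow_\nu m$, then $E[z\vec P]\Downarrow_\nu m$.

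Here $P$ *denotes* $b$ if $P\vec c\Downarrow_\nu b(\vec c)$ for all complete lists $\vec c$ of arguments from $A$. A term *computes* a total functional if, applied to any inputs from $A$, it has the value of that functional.

Derivations are well-founded, and so have ordinal ranks. Values are unique, and depend on names only through their interpretations. This is the Kleene interpretation of the term's nested sequential procedure, or PCF Böhm tree. Since $\beta\eta$-convertible terms have the same procedure [6, Chapters 6–7], we may normalize terms.

We need three elementary facts.

**(F1)** $E[R]\Downarrow m$ if and only if $R\Downarrow v$ and $E[v]\Downarrow m$ for some $v$. If $R$ is not a numeral, the derivation for $E[v]$ has smaller rank than that for $E[R]$.

Both directions are inductions on derivations.

**(F2)** If $Q$ denotes $\nu(z)$ and $T\Downarrow m$, then $T[Q/z]\Downarrow m$. Here $z$ is a non-canonical name.

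Use induction on the level of $z$, and within it induction on the derivation. At a call $z\vec P$, the inner hypothesis shows that each $P_i[Q/z]$ still denotes $b_i$. The outer hypothesis lets us substitute these terms for fresh names of the $b_i$ in $Q\vec b$. Then apply (F1). The other cases are immediate.

**(F3)** Let $\vec Q$ be closed ground terms. Let $q_i$ be the value of $Q_i$, or $0$ if it has none. If $T[\vec Q/\vec u]\Downarrow m$, then $T[\vec q/\vec u]\Downarrow m$.

We may assume that no $Q_i$ is a numeral. Use induction on rank, applying (F1) when $T=E[u_i]$.

The following lemma is our form of the securing argument of [5]. A *test* for a call $z\vec P$ is a ground term $P_i\vec c$, with $\vec c$ names or numerals, or a reduct of such a term.

**Lemma 6 (securing).** *Let $\nu,\nu_1,\nu_2,\ldots$ be valuations. Let $\mathcal T$ be a set of closed ground terms that have $\nu$-values, closed under reduction. Suppose that whenever $E[z\vec P]\in\mathcal T$ and the call has $\nu$-value $v$, the following hold.*

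1. *$E[v]\in\mathcal T$.*
2. *There are finitely many tests in $\mathcal T$ for this call such that, for all large $r$: if the call has a $\nu_r$-value and the tests have the same values under $\nu_r$ and $\nu$, then that value is $v$.*

*Then for each $T\in\mathcal T$ and all large $r$, the $\nu_r$-value of $T$, if it exists, equals its $\nu$-value.*

*Proof.* Use induction on the rank of the derivation under $\nu$. Numerals and reduction steps are immediate.

For $T=E[z\vec P]$, the chosen tests and $E[v]$ have smaller rank. Take $r$ large enough for these finitely many terms and for condition 2. If $T$ has a $\nu_r$-value, all arguments of the call denote under $\nu_r$. So the tests have $\nu_r$-values, and by induction these are unchanged. The call therefore has value $v$, and the induction hypothesis for $E[v]$ finishes the proof. ∎

### 6.2 Generic keys

We define countably many *probes* of each pure type, together with elements $\alpha_p^j\in A(j)$ for $j\ge1$ and $p\in\mathbb N^{\mathbb N}$. Write $O$ for the zero element of any type.

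The probes of type $0$ are the numbers. For $j\ge1$, the probes of type $j$ are the $\alpha_p^j$ with $p$ finitely supported. Fix an enumeration of the probes of each type.

Put $\alpha_p^1=p$. For $j\ge2$, let $\psi_0=O,\psi_1,\ldots$ enumerate the functionals
$$v\mapsto\varphi(v(e_0),\ldots,v(e_{m-1})).$$
Here $m\ge0$, the $e_i$ are the first $m$ probes of type $j-2$, and $\varphi:\mathbb N^m\to\mathbb N$ is finitely supported. The case $m=0$ gives all constants. Define
$$\alpha_p^j(v)=\psi_{p(v(O))}(v).$$
These definitions make sense in both $\mathsf S$ and $\mathsf{Ct}$. The element $O$ of each pure type is a probe. The value $\alpha_p^j(v)$ is determined by finitely many entries of $p$ and finitely many values of $v$ at probes (by $v$ itself if $j=1$).

Write $v\approx_r a$ if $v$ and $a$ agree on the first $r$ probes.

Consider a finite list of *parameter names* $z$, of pure types of level at least 1. A tuple $p=(p_z)_z$, in the corresponding power of Baire space, gives a valuation with
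$$\nu_p(z)=\alpha_{p_z},\qquad \nu_p(g)=O,\qquad \nu_p(x)=O.$$
From now on $g$ has type $\sigma\to\sigma$.

Fix a countable set of constants $C_\varphi$. A term using only these is *tame* if its names are parameter names, canonical names of probes, $g$ or $x$. There are countably many tame terms. A closed tame term is *stable at $p$* if it denotes under $\nu_{p'}$ for every $p'$ in some neighbourhood of $p$.

**Lemma 7.** *If a tame ground term has a value at $p$, it has no other value in some neighbourhood of $p$. If $E[z\vec P]$ is stable at $p$, so are the $P_i$, all tame tests for the call, and $E[v]$, where $v$ is the value of the call at $p$.*

*Proof.* For any sequence $p_r\to p$, apply Lemma 6 to $\nu_p$, the $\nu_{p_r}$, and all tame ground terms with values at $p$. As tests, use the finitely many probe values that determine each call. This proves the first statement. The second follows from the first and the rule for calls. ∎

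Call $p$ *generic* for a parameter name $y:j$ if the following holds:

> For every closed tame $P:j$ that is stable at $p$ and in which $y$ is shielded, there is a probe $e$ such that the value of $Pe$ at $p$ differs from $\nu_p(y)(e)$.

**Lemma 8.** *For every finite list of parameter names and every $y$ in it, the tuples generic for $y$ form a comeagre set.*

*Proof.* We use induction on the type $j$ of $y$, for all lists at once. It suffices to prove the following claim.

*Claim.* Suppose $y$ is shielded in the closed tame term $P:j$, and $P$ denotes throughout a nonempty basic open set $U$. Then $Pe$ and $ye$ have different values for some $p\in U$ and some probe $e$.

Indeed, by Lemma 7 the difference persists on an open subset of $U$. So the tuples at which a given $P$ violates genericity form a nowhere dense set, and there are only countably many $P$.

*Case $j=1$.* Write $P=P_0[\vec Q/\vec u]$, with $y$ absent from $P_0$ and the $Q_i$ closed and ground. Vary $p_y$ within $U$, keeping the other parameters fixed. By (F3), the function denoted by $P$ is always denoted by some $P_0[\vec q/\vec u]$ with $\vec q$ numerals. There are only countably many such functions, whereas $p_y$ takes uncountably many values. This proves the claim.

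*Case $j\ge2$.* Choose $s$ such that $U$ does not constrain $p_y(s)$. Add a new parameter name $w:j-1$, with parameter $q$. The conditions
$$p\in U,\qquad p_y(s)=0,\qquad \alpha_q^{j-1}(O)=s$$
hold on a nonempty open set, since the last can be ensured by choosing $q(0)$. By the induction hypothesis and Baire's theorem, this set contains a pair $(p,q)$ generic for $w$. Put $a=\alpha_q^{j-1}$.

Obtain $p^r$ from $p$ by changing $p_y(s)$ to an index of the characteristic function of $\{v:v\approx_r a\}$. Then $p^r\in U$. Let $\nu$ and $\nu_r$ be the valuations given by $(p,q)$ and $(p^r,q)$. We have
$$\nu(y)(a)=0,\qquad \nu_r(y)(a)=1.$$
Moreover, $\nu_r(y)(v)=\nu(y)(v)$ unless $v\approx_r a$.

Let $\mathcal T$ consist of the tame terms that are separated in the sense of Lemma 2 and stable at $(p,q)$. It contains $Pw$. By Lemmas 2 and 7, it has the closure properties required by Lemma 6 and contains the probe tests of its calls. We check condition 2 of that lemma.

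For a call of a name other than $y$, the interpretation of the name is unchanged. Use the finitely many probe tests that determine its value.

For a call $yQ$, the term $Q$ is stable and $w$ is shielded in it. By genericity there is a probe $e$ such that the value of $Qe$ differs from $a(e)$. Use $Qe$ together with the tests that determine the $\nu$-value of the call. For large $r$, any argument $v$ with these test values fails $v\approx_r a$. The call therefore keeps its value.

The term $Pw$ has a value under each $\nu_r$, because $p^r\in U$. By Lemma 6, it has the same value under $\nu$ and $\nu_r$ for large $r$. But $yw$ does not. So $Pw$ and $yw$ differ at $(p^*,q)$, where $p^*$ is $p$ or $p^r$.

Both terms have values at $(p^*,q')$ for every $q'$. By Lemma 7, they still differ for some finitely supported $q'$ near $q$. The probe $e=\alpha_{q'}^{j-1}$ proves the claim. ∎

### 6.3 The counterexample

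Suppose a $\mathrm{PCF}_k^\Omega$ term computes $\mathrm{It}_\sigma$ over $A$. Apply it to a ground variable and to $g,x,y_0$, and let $M$ be the normal form of the result. Under every valuation, $M(n)$ has value $g^n(x)(y_0)$.

Take $D$ from Lemma 1 and put $n=D+1$. Use $y_0,\ldots,y_n$ as parameter names, and allow the constants of $M$ in tame terms. By Lemma 8, choose $p$ generic for all the $y_i$. Put $\nu=\nu_p$ and $a_i=\nu(y_i)$.

For $r\ge1$, obtain $\nu_r$ from $\nu$ by changing the interpretations of $x,g$ to the following elements of $A$:
$$x_r(v)=\begin{cases}r&\text{if }v\approx_r a_n,\\0&\text{otherwise,}\end{cases}$$
$$g_r(h)(v)=\begin{cases}r&\text{if }v\approx_r a_i\text{ and }h(a_{i+1})=r\text{ for some }i<n,\\0&\text{otherwise.}\end{cases}$$
Downward induction on $i$ gives $g_r^{\,n-i}(x_r)(a_i)=r$. Hence
$$M(n)\Downarrow_\nu0\qquad\text{and}\qquad M(n)\Downarrow_{\nu_r}r. \tag{2}$$

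Let $\mathcal T$ consist of the admissible tame terms that are stable at $p$. It contains $M(n)$. By Lemmas 1 and 7, it has the closure properties required by Lemma 6 and contains all the tests chosen below.

* For a call of a probe or of some $y_i$, use the finitely many probe tests that determine its value.
* For a call $xP$, the name $y_n$ is absent from $P$. By genericity, some test $Pe$ has a value different from $a_n(e)$. For large $r$, this test forces $x_r$ to return $0$.
* For a call $gHP$, choose one test for each $i<n$. If $y_i$ is shielded in $P$, genericity gives a test $Pe_i$ whose value differs from $a_i(e_i)$. Otherwise use the admissible reduct of $H\,y_{i+1}$ given by Lemma 1(3).

In the last case, let $r$ exceed the positions of the probes $e_i$ in their enumeration and the values of all the tests. If the tests keep their values, then for each $i<n$ one of the two conditions in the definition of $g_r$ fails. So the call returns $0$, as it does under $\nu$.

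Lemma 6 now says that the two values in (2) agree for large $r$. This is a contradiction. ∎

## 7. Proof of Corollary D

Put $k=m-1\ge1$. We first translate $\mathrm{Kl}_{k+1}$ into $\mathrm{PCF}_k$, preserving all defined values under Kleene evaluation.

An index is built by finitely many uses of S1–S8 from initial functions and instances of S9. The schemes S1–S8 translate directly, using a fixed point at type $0\to0$ for primitive recursion. Their correctness follows from (F2). It remains to compute $\{d\}(\vec a)$ uniformly in $d$, for a fixed list $\vec a$ of names of types at most $k+1$.

Every argument of a subcomputation of $\{d\}(\vec a)$ is a number, a member of $\vec a$, or an object introduced by S8. An object of the last kind has type at most $k-1$. We can therefore define an interpreter by a single recursion
$$U(s,L_1,\ldots,L_{k-1}),\qquad s:0,\quad L_j:0\to j.$$
The table $L_j$ stores the introduced objects of type $j$. The number $s$ codes the current index, the numerical arguments, and a pointer into $\vec a$ or into a table for each other argument. The names $\vec a$ occur in the body of the recursion and are not passed to it. Thus $U$ has level at most $k$.

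The body of $U$ distinguishes cases according to the current scheme. For S8, it applies the selected functional to $\lambda v.\,U(s',\vec L')$. Here $v$ is stored at an unused position of the appropriate table, or in $s'$ if it is a number. The other schemes need only arithmetic on codes, evaluation of type-1 arguments, and recursive calls with the same tables.

By induction on a terminating S1–S9 computation, $U$ returns its result whenever the arguments of $U$ denote the corresponding code and tables. In the S8 case, the induction hypothesis says that the abstraction denotes the required total argument, and (F2) gives the value of its application. This completes the translation.

Now let $\sigma=k+1$. The type $\sigma\to\sigma$ has level $k+2$. Over total functionals it is a retract of the pure type $k+2$, by $\lambda$-terms $\mathrm{enc},\mathrm{dec}$ using only first-order arithmetic [6, Section 4.2]. Define
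$$J(n,Z,x,y)=(\mathrm{dec}\,Z)^n(x)(y).$$
This is a total System T functional, and is therefore S1–S9 computable [6]. Its arguments have types at most $k+2$, and so do those of all its subcomputations. Hence $J$ belongs to $\mathrm{Kl}_{k+2}$.

If $J$ belonged to $\mathrm{Kl}_{k+1}$, some $\mathrm{PCF}_k$ term would compute it. By (F2), substituting $\mathrm{enc}\,g$ for $Z$ would give a $\mathrm{PCF}_k$ term computing $\mathrm{It}_{k+1}$. This contradicts Theorem C. ∎
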